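\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\br{{\bf r}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\nn{\nonumber}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Exact Thresholds and Density Correlations in Matter Wave Jet Emission from a Finite Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Einstein condensate with a modulated interaction emits matter wave jets once the modulation exceeds a threshold. For a finite condensate this threshold has been estimated, fitted or computed numerically. Here we obtain it analytically by reducing the time-dependent Bogoliubov equations to two ordinary scattering problems. For a condensate of any shape and size, the resonant emission splits into independent squeezed channels with occupations $\tan^2\Delta_j$, where $\Delta_j$ are the relative phase shifts of the two problems. This holds with all counter-rotating terms kept. In the rotating wave approximation we find exact conditions for the growth rates, and lower bounds on the numbers of unstable modes and of excited atoms. For a disk of radius $\rho_0$ with a negligible trap wall, the critical pairing strength is $\pi v/4\rho_0$, where $v$ is the jet velocity, with a relative error of second order in the wavelength. A step wall of any fixed height changes this law: whispering-gallery modes lower the threshold to $O(\rho_0^{-3/2})$ at every driving frequency. We also obtain the stationary angular density correlation of the resonant atoms in closed form. Without a wall, its peaks broaden as the inverse square root of the distance to threshold and take a parameter-free shape.
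\end{abstract}

\maketitle

\section{Introduction}

When the scattering length of a Bose-Einstein condensate (BEC) is modulated at frequency $\Omega$, pairs of atoms are created with energy $\Omega/2$ each. In a shallow trap they escape, and above a threshold amplitude they do so in narrow jets. This was first seen in a disk-shaped cesium condensate~\cite{Clark}. It has since been studied in solitons~\cite{Meznarsic} and in non-uniform and rotating clouds~\cite{Fu2020}. Reference~\cite{Kwon} is a recent review.

The threshold is a finite-size effect, because amplification has to outrun the escape of the atoms~\cite{Vardi}. Clark {\it et al.}~\cite{Clark} modelled the escape by a rate $\alpha v/\rho_0$, with $v$ the jet velocity and $\rho_0$ the radius, and fitted the constant $\alpha$. Their analytical correlation function neglects the kinetic energy and applies far above threshold. Wu and Zhai~\cite{WuZhai} solved the time-dependent Bogoliubov equations of the trapped disk numerically, and reproduced both the number of ejected atoms and the angular correlations. Their analytical treatment of the instability concerns an infinite uniform gas, which has no threshold. Fu {\it et al.}~\cite{Fu2018} used Gross-Pitaevskii simulations, again with an analytical theory only for the uniform gas. To our knowledge, the instability of the finite, open condensate has not been solved.

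In this paper we solve it for the modes that oscillate at $\Omega/2$. The two quadratures of such a mode obey separate Schr\"odinger equations, in which the pairing field acts as a repulsive and as an attractive potential. The relative phase shifts of these two problems determine the resonant emission, locate its divergence, and give a lower bound on the number of unstable modes. No assumption is made about the shape or size of the cloud. For the disk we derive the growth rates, the threshold and the critical form of the angular correlation. We also find that the law $v/\rho_0$ fails for large clouds in the step trap of Ref.~\cite{WuZhai}.

Several ideas come from other fields. Two counter-propagating envelopes coupled with strength $\kappa$ over a length $L$ oscillate at $\kappa L=\pi/2$~\cite{Kroll}, and have a phase-conjugate reflectivity $\tan^2\kappa L$~\cite{Yariv}. Our results are exact multichannel versions of these one-dimensional envelope formulas. A scattering theory of phase conjugation combined with elastic scattering was given in Ref.~\cite{Paasschens}. Detecting real instabilities by comparing two Schr\"odinger operators goes back to Jones and Grillakis~\cite{Jones}, and the role of the eigenvalue $-1$ of a scattering matrix in index formulas is known from Pushnitski's work~\cite{Pushnitski}. Galkowski, Spence and Wunsch~\cite{GSW} found the optimal leading constant in non-trapping resolvent estimates. Combined with our Eq.~(\ref{gc}), it gives the leading term of the disk threshold. We derive that term independently, together with a second-order error bound.

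Section II sets up the equations and Sec.~III treats a condensate of arbitrary shape. Section IV applies the results to the disk, and Sec.~V states our conclusions and their limits. The asymptotic estimates are proved in the appendices.

\section{Time-dependent Bogoliubov theory}

We start from the equation of motion of the fluctuation field used in Ref.~\cite{WuZhai} ($\hbar=1$),
\begin{equation}
i\pa_t\hat\psi=\left[\hat h-\mu+2g(t)n\right]\hat\psi+g(t)n\,\hat\psi^\dag .
\label{eom}
\end{equation}
Here $\hat h=-\nabla^2/2m+V_{\rm tr}$ and $g(t)=g_0+g_1\cos\Omega t$. The condensate density $n(\br)$ is bounded and vanishes outside a finite region. We neglect its depletion, as is appropriate for the onset of emission. The trap is bounded and equals a constant $V_\infty$ far away, and $\Omega/2>|V_\infty-\mu|$.

Equation (\ref{eom}) is linear, so its modes are those of the corresponding classical equation. We call a solution subharmonic if it has the form
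\begin{equation}
\psi=e^{\lambda t}\sum_{p\ {\rm odd}}\psi_p(\br)e^{-ip\Omega t/2}
\end{equation}
with real $\lambda$. The vector $\Psi=(\psi_p)$ then satisfies
\begin{equation}
(K-i\lambda)\Psi+B\Psi^*=0,
\label{floq}
\end{equation}
where
\begin{align}
(K\Psi)_p&=(\hat h-\mu+2g_0n-p\Omega/2)\psi_p\nn\\
&\quad+g_1n(\psi_{p+2}+\psi_{p-2}),\nn\\
(B\Psi)_p&=g_0n\psi_{-p}+\tfrac12 g_1n(\psi_{2-p}+\psi_{-2-p}).\nn
\end{align}
Both operators are real and symmetric. The sidebands $p=1,3,\dots$ propagate far from the trap, and the others are evanescent.

The rotating wave approximation (RWA) keeps only $p=1$. In the rotating frame it reads
\begin{equation}
i\pa_t\hat\psi=(H-E)\hat\psi+\gamma w(\br)\hat\psi^\dag ,
\label{rwa}
\end{equation}
with $H=\hat h+2g_0n$, $E=\mu+\Omega/2$, $w=n/n_{\rm max}$ and pairing strength $\gamma=g_1n_{\rm max}/2$. Without the trap and the $g_0$ term, this is the model of Ref.~\cite{Clark}. We take $0<\gamma<E$.

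We use three standard facts about scattering by a bounded potential of finite range~\cite{Yafaev}. A stationary wave is determined by its incoming amplitude. The matrix $S$ that maps flux-normalised incoming amplitudes to outgoing ones is unitary, and differs from the free one by a compact operator. Finally, the operator
\begin{equation}
G(z)=\sqrt w\,(H-z)^{-1}\sqrt w
\end{equation}
is compact, and is norm continuous as $z$ approaches a real energy above $V_\infty$ from the upper half plane.

The first two facts also hold with all sidebands kept, since the free resolvent restricted to a bounded region decays as $|p|^{-1/2}$. In that case we exclude the accident that $K\pm B$ has a bound state exactly at zero. In the RWA this cannot happen.

\section{A periodically driven finite condensate}

We first consider the stationary emission, for which the RWA is not needed, and then the growing modes.

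(i) Resonant Emission: Put $\lambda=0$ and $\Psi=a+ib$ with $a$ and $b$ real. Equation (\ref{floq}) separates into
\begin{equation}
(K+B)a=0,\qquad (K-B)b=0.
\label{split}
\end{equation}
In the RWA these describe a particle of energy $E$ with the Hamiltonians $H\pm\gamma w$. Let $S_\pm$ be the two scattering matrices. The equations are real, so $S_\pm^*=S_\pm^{-1}$, where the star denotes complex conjugation.

The operator $W=S_+^{-1}S_-$ is unitary and $W-1$ is compact. It therefore has a complete set of eigenvectors, with eigenvalues $e^{2i\Delta_j}$. The antiunitary map $\mathcal C\chi=(S_+\chi)^*$ obeys $\mathcal C^2=1$ and $\mathcal CW\mathcal C=W^{-1}$, so it preserves each eigenspace. We can thus choose an orthonormal basis with
\begin{equation}
S_+\chi_j=\chi_j^*,\qquad S_-\chi_j=e^{2i\Delta_j}\chi_j^* .
\end{equation}

A wave is real exactly when its outgoing amplitude is the conjugate of its incoming one. The real solutions $a$ therefore have incoming amplitude $\sum_jy_j\chi_j$, and the real solutions $b$ have $\sum_jy_j'e^{-i\Delta_j}\chi_j$, with $y_j,y_j'$ real. Hence $\Psi$ has incoming amplitude $\sum_jA_j\chi_j$ and outgoing amplitude $\sum_jA_j'\chi_j^*$, where
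\begin{equation}
A_j=y_j+iy_j'e^{-i\Delta_j},\qquad A_j'=y_j+iy_j'e^{i\Delta_j}.
\label{AA}
\end{equation}
Since $\Im A_j=y_j'\cos\Delta_j$ and $A_j'-A_j=-2y_j'\sin\Delta_j$,
\begin{equation}
A_j'=e^{i\Delta_j}\sec\Delta_j\,A_j-i\tan\Delta_j\,A_j^* .
\label{io}
\end{equation}

For the quantum field in a narrow energy band centred on the resonance, the same relation holds with $A_j^*$ replaced by $\hat A_j^\dag$. Each channel is an independent squeezer. With vacuum input, the number of atoms emitted per unit time and energy at resonance, summed over the open sidebands, is
\begin{equation}
\frac{d^2N}{dt\,dE}=\frac1{2\pi}\sum_j\tan^2\Delta_j .
\label{flux}
\end{equation}
Equation (\ref{AA}) also shows that a purely outgoing solution exists if and only if some $\cos\Delta_j$ vanishes, that is,
\begin{equation}
\ker(S_++S_-)\neq\{0\}.
\label{crit}
\end{equation}
This is the condition for self-sustained emission. Equations (\ref{io})--(\ref{crit}) are exact consequences of Eq.~(\ref{eom}). From here on we work in the RWA.

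(ii) Growth Rates: A subharmonic mode $e^{\lambda t}f(\br)$ of Eq.~(\ref{rwa}) with $\lambda>0$ obeys
\begin{equation}
(H-E-i\lambda)f+\gamma wf^*=0 .
\label{mode}
\end{equation}
Then $\varphi=\sqrt w f$ solves $\varphi=-\gamma G(E+i\lambda)\varphi^*$. Conversely, any such $\varphi$ yields the mode $f=-\gamma(H-E-i\lambda)^{-1}\sqrt w\varphi^*$.

The kernel of $G$ is symmetric. The map $\varphi\mapsto-G\varphi^*$ is therefore self-adjoint for the real inner product $\Re\la\cdot,\cdot\ra$. It anticommutes with multiplication by $i$, and its square is $GG^\dag$. Its eigenvalues are thus $\pm s_j$, where $s_j$ are the singular values of $G$. (This is the Takagi factorisation~\cite{Garcia}.) We conclude that $\lambda$ is a growth rate if and only if
\begin{equation}
\gamma\,s_j(E+i\lambda)=1\quad\text{for some }j,
\label{sv}
\end{equation}
and each such $j$ gives one independent mode. At $\lambda=0^+$ the same argument produces the purely outgoing solutions, so Eq.~(\ref{sv}) is then equivalent to Eq.~(\ref{crit}).

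The $s_j$ are continuous in $\lambda$ and bounded by $1/\lambda$. The threshold $\gamma_c$ for subharmonic growth, and the strength $\gamma_*\geq\gamma_c$ at which the flux (\ref{flux}) first diverges, are therefore
\begin{equation}
\frac1{\gamma_c}=\sup_{\lambda>0}\|G(E+i\lambda)\|,\quad \frac1{\gamma_*}=\|G(E+i0)\| .
\label{gc}
\end{equation}
Multiplying $G$ on both sides by a function between $0$ and $1$ cannot increase its norm. At fixed $H$, adding condensate anywhere thus never raises the critical value of $g_1$.

(iii) Number of Unstable Modes: If $\gamma s_j(E+i0)>1$, then $\gamma s_j(E+i\lambda)$ passes through $1$ at some $\lambda>0$. The number of independent growing modes is thus at least the number of singular values of $G(E+i0)$ above $1/\gamma$. By (ii), the latter counts with multiplicity how often Eq.~(\ref{crit}) is met as the drive is raised from zero to $\gamma$.

For a rotationally symmetric planar system, $\Delta_l=\delta_l^--\delta_l^+$, where $\delta_l^\pm$ are the phase shifts of $H\pm\gamma w$. Phase shifts decrease when the potential increases, so $\Delta_l$ rises monotonically from zero with $\gamma$. Away from the critical values $\cos\Delta_l=0$ we obtain the Levinson-type inequality
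\begin{equation}
\#\{\text{growing modes}\}\geq\sum_{l=-\infty}^\infty\left\lfloor\frac{\Delta_l}\pi+\frac12\right\rfloor .
\label{lev}
\end{equation}

(iv) Detuned Modes: A general growing mode has the form $u_1e^{-i\omega t}+u_2^*e^{i\omega^*t}$ with $\omega=\nu+i\lambda$. Eliminating $u_2$ gives $\sqrt wu_1=\gamma^2G(E+\omega)G(E-\omega)\sqrt wu_1$. Since $G(z^*)=G(z)^\dag$, such a mode requires
\begin{equation}
\gamma^2\|G(E+\nu+i\lambda)\|\,\|G(E-\nu+i\lambda)\|\geq1 .
\label{det}
\end{equation}
In particular $\lambda\leq\gamma$, which is the growth rate of the infinite uniform gas~\cite{WuZhai}.

\section{Jet emission}

We now take the planar model of Ref.~\cite{WuZhai}, with $w=\Theta(\rho_0-\rho)$ and $V_{\rm tr}=V_h\Theta(\rho-\rho_0)$. The term $2g_0n$ is absorbed into $E$ and $V_h$. We define
\begin{equation}
k=\sqrt{2mE},\quad v=\frac km,\quad x=k\rho_0,\quad \gamma_0=\frac{\pi v}{4\rho_0},
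\end{equation}
and $c_l=\sqrt{1-l^2/x^2}$. In derivations we use the units $2m=\rho_0=1$, in which $E=x^2$ and $\gamma_0=\pi x/2$. All radial quantities depend only on $|l|$.

\subsection{Angular mode distribution}

Write $\lambda=\gamma\sin\zeta$ and $\sigma=\gamma\cos\zeta$ with $0\leq\zeta<\pi/2$. Inside the disk, the regular solutions of Eq.~(\ref{mode}) with angular factor $\cos l\theta$ or $\sin l\theta$ are
\begin{equation}
f=b_+\,ie^{i\zeta/2}J_l(q_+\rho)+b_-\,e^{-i\zeta/2}J_l(q_-\rho),
\end{equation}
where $q_\pm^2=x^2\pm\sigma$ and $b_\pm$ are real. Outside, $f\propto H^{(1)}_l(\kappa\rho)$ with $\kappa^2=x^2-V_h+i\lambda$ and $\Im\kappa\geq0$. Define
\begin{align}
D_l(\kappa)&=\kappa H_l^{(1)\prime}(\kappa)/H^{(1)}_l(\kappa),\nn\\
F_l(\xi)&=qJ_l'(q)-D_l(\kappa)J_l(q),\quad q=\sqrt{x^2+\xi}.
\label{F}
\end{align}
Green's identity gives $\Im D_l>0$ and
\begin{equation}
-\pa_\xi\arg F_l=\frac{\Im D_l}{|F_l|^2}\int_0^1J_l(q\rho)^2\rho\,d\rho>0 .
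\end{equation}
Thus $\Delta_l(\sigma,\lambda)\equiv\arg F_l(-\sigma)-\arg F_l(\sigma)$, defined by continuity in $\xi$, is positive. At $\lambda=0$, $-\arg F_l(\xi)$ equals, up to a constant, the phase shift with the potential inside the disk lowered by $\xi$. Hence $\Delta_l(\gamma,0)$ is the $\Delta_l$ of Sec.~III.

Matching at $\rho=1$ requires $b_+ie^{i\zeta}F_l(\sigma)+b_-F_l(-\sigma)=0$. This has a nonzero real solution if and only if
\begin{equation}
\Delta_l\big(\sqrt{\gamma^2-\lambda^2},\lambda\big)=\frac\pi2+\arcsin\frac\lambda\gamma+j\pi
\label{quant}
\end{equation}
for some $j=0,1,\dots$. Equation (\ref{quant}) determines all subharmonic growth rates, for any radius and any wall height. The emission in channel $l$ first diverges at the smallest root $\gamma_l$ of $\Re[F_l(\gamma)F_l(-\gamma)^*]=0$, with $\kappa$ real. For a large disk the outcome depends on the wall.

i) Suppose $V_h=0$. For $|l|\leq0.9x$ and $s=2\gamma\rho_0/v\leq4$, Appendix~\ref{A} shows that
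\begin{equation}
\Delta_l-\frac\pi2=\Big(sc_l-\frac\pi2\Big)\left[1+O(x^{-1})\right]+O(x^{-2}).
\label{Dl}
\end{equation}
Reflection at the edge of the cloud is of first order in $1/x$, but its effect cancels at threshold. Hence $\gamma_l=(\gamma_0/c_l)[1+O(x^{-2})]$. The same appendix bounds the remaining channels and the supremum in Eq.~(\ref{gc}), and gives
\begin{equation}
\gamma_c=\frac{\pi v}{4\rho_0}\left[1+O\big((k\rho_0)^{-2}\big)\right],
\label{thr}
\end{equation}
and likewise for $\gamma_*$. A mode with detuning $|\nu|\leq E/2$ can grow only if
\begin{equation}
\gamma\geq\gamma_0\left(1-\nu^2/E^2\right)^{1/4}\left[1-O(x^{-2})\right].
\label{thrnu}
\end{equation}
Detuning therefore cannot appreciably lower the threshold in the range $|\nu|\ll\Omega$ where the RWA applies.

At fixed $\gamma\rho_0/v$ and for $|l|\leq0.9x$, Eq.~(\ref{quant}) becomes
\begin{equation}
\frac{2\rho_0c_l}v\sqrt{\gamma^2-\lambda^2}=\frac\pi2+\arcsin\frac\lambda\gamma+j\pi+O(x^{-1}).
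\label{chord}
\end{equation}
This is the equation of a backward-wave oscillator~\cite{Kroll} on a chord of length $2\rho_0c_l$. The rates of these modes stay below $\gamma$ by a finite fraction.

ii) Suppose instead that $0<V_h/E<1$ is fixed, and put $x_o=x\sqrt{1-V_h/E}$. Waves with $x_o<|l|<x$ are totally reflected by the wall. Appendix~\ref{B} proves the following. For every $b>0$ there is a constant $C$ such that, for all sufficiently large $x$ and all $\gamma$ with $Cx^{-1/2}<\gamma\rho_0/v\leq b$, one of these channels has a mode with
\begin{equation}
\lambda^2\geq\gamma^2-\frac{C^2v^2}{k\rho_0^3}.
\label{wg}
\end{equation}
At any fixed driving frequency, the threshold therefore obeys
\begin{equation}
\gamma_c=O\big(\rho_0^{-3/2}\big),
\label{wgthr}
\end{equation}
and lies far below $\gamma_0$ for a large cloud. At fixed $\gamma\rho_0/v$ these whispering-gallery modes approach the largest possible rate, $\lambda=\gamma$. If the drive is tuned to one of their resonances, the threshold is exponentially small in $x$ (Appendix~\ref{B}). A step wall that is low compared with the jet energy is thus a singular perturbation of the large disk.

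For a cesium cloud with the parameters of Refs.~\cite{Clark,WuZhai}, at $\Omega=2\pi\times1.9$ kHz and $V_h=2\pi\times150$ Hz, we have $x\approx42$ and $x_o\approx39$. The window of total reflection then contains only a few channels, and the real wall is soft. Equation (\ref{wgthr}) is a prediction for larger clouds with sharp walls.

\subsection{Ejected atoms}

Below threshold, the resonant flux follows from Eqs.~(\ref{flux}) and (\ref{F}). Above threshold, the growth rates bound the number of excited atoms at all times.

Write the solution of Eq.~(\ref{rwa}) as $\hat\psi(t)=P\hat\psi(0)+Q\hat\psi^\dag(0)$, with the vacuum as the initial state. Then $N_{\rm ex}={\rm Tr}\,Q^\dag Q=\sum_j\sinh^2r_j$, where $e^{\pm r_j}$, with $r_1\geq r_2\geq\dots\geq0$, are the singular values of the real-linear map $f\mapsto Pf+Qf^*$.

Order the subharmonic rates as $\lambda_1\geq\lambda_2\geq\dots$. The real span of the first $p$ modes is invariant, and volumes in it grow by $e^{(\lambda_1+\dots+\lambda_p)t}$. No $p$-dimensional volume grows by more than $e^{r_1+\dots+r_p}$. Hence $\sum_{j\leq p}r_j\geq\sum_{j\leq p}\lambda_jt$ for every $p$. Because $\sinh^2$ is convex and increasing on the positive axis, this weak majorisation implies~\cite{Horn}
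\begin{equation}
N_{\rm ex}(t)\geq\sum_j\sinh^2(\lambda_jt).
\label{Nex}
\end{equation}
The bound holds for a condensate of any shape. For the disk, the $\lambda_j$ are the roots of Eq.~(\ref{quant}) for all integers $l$.

Equation (\ref{thr}) can be written in terms of the modulation amplitude of the scattering length. Let $\bar n$ be the three-dimensional density averaged over the vertical mode, so that $\gamma=2\pi a_{\rm am}\bar n/m$. The critical amplitude without a wall is then, to leading order,
\begin{equation}
a_c=\frac{k}{8\bar n\rho_0}.
\end{equation}
For $30000$ atoms, $\rho_0=8.5\,\mu$m and $\omega_z=2\pi\times210$ Hz, one has $\bar n\approx88\,\mu{\rm m}^{-3}$. This gives $a_c\approx16a_0$ at $1.9$ kHz and $24a_0$ at $4.5$ kHz.

In the notation of Ref.~\cite{Clark}, our result is $\alpha=\pi/2$ if the density there is $\bar n$, and $\alpha=\pi/\sqrt2\approx2.2$ if it is the peak density of the Gaussian vertical profile. The fitted value is $2.1(1)$. The comparison depends on this convention and on the finite duration of the drive, so we do not regard it as a precise test.

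\subsection{Angular density correlation}

We consider the stationary state below threshold, which describes a long drive as long as no growing mode has built up. We select the atoms in a narrow band around the resonant energy. Their far-field amplitude is $\hat c(\theta)\propto\sum_l\hat c_le^{il\theta}$.

In channel $l$ we have $S_\pm=-i(-1)^le^{2i\delta_l^\pm}$. Equation (\ref{io}) with vacuum input then gives
\begin{align}
n_l&\equiv\la\hat c_l^\dag\hat c_l\ra=\tan^2\Delta_l,\nn\\
m_l&\equiv\la\hat c_l\hat c_{-l}\ra=-(-1)^le^{i(\delta_l^++\delta_l^-)}\tan\Delta_l\sec\Delta_l .
\label{nm}
\end{align}
By Wick's theorem, the normalised and normally ordered correlation of the densities at relative angle $\phi$ is
\begin{equation}
C(\phi)=1+\frac{\big|\sum_ln_le^{il\phi}\big|^2+\big|\sum_lm_le^{il\phi}\big|^2}{\big(\sum_ln_l\big)^2}.
\label{C}
\end{equation}
Equations (\ref{nm}) and (\ref{C}) hold for any radius and any rotationally symmetric trap. The interference between angular momenta identified in Ref.~\cite{WuZhai} is here expressed through two sets of elastic phase shifts.

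Far above threshold the peaks of the correlation function have a half-width $1.62/k\rho_0$~\cite{Clark}. Near threshold they behave differently, because the emission concentrates in small $|l|$. Take $V_h=0$ and $\gamma=(1-\epsilon)\gamma_0$, and let $\epsilon\to0$ with $\epsilon x^2\to\infty$. Appendix~\ref{Cc} shows that in this limit
\begin{equation}
\sum_ln_l\simeq\frac{2\sqrt2}\pi\,k\rho_0\,\epsilon^{-3/2},
\label{critflux}
\end{equation}
and that
\begin{equation}
C(\phi)\to1+(1+u)^2e^{-2u},\quad u=\sqrt{2\epsilon}\,k\rho_0|\phi-\phi_0|,
\label{shape}
\end{equation}
at fixed $u$, around both $\phi_0=0$ and $\phi_0=\pi$. The half-width at half-maximum is approximately $0.76/(k\rho_0\sqrt\epsilon)$. It diverges at threshold with exponent $1/2$, and the line shape contains no free parameter.

At a fixed radius the broadening ends when a single value of $|l|$ dominates. If only the channels $\pm l$ become critical at $\gamma_*$, Eq.~(\ref{C}) gives
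\begin{equation}
C(\phi)\to2+\cos2l\phi\qquad(\gamma\uparrow\gamma_*),
\end{equation}
for any wall height. The bunching $C(0)$ then rises from $2$ to $3$, and the period of the pattern identifies the critical angular momentum.

\section{Conclusion}

We have reduced the resonant response of a finite driven condensate to two elastic scattering problems. Their relative phase shifts give the resonant emission and the condition for self-sustained emission, for any shape and without the RWA. Within the RWA we obtained exact growth rates and lower bounds on the numbers of unstable modes and excited atoms. For the disk, the fitted escape rate is replaced by Eq.~(\ref{thr}). A sharp wall changes the scaling of the threshold with size, and the correlation peaks broaden critically near threshold.

These results have three limits. They neglect depletion. They do not control modes whose detuning is comparable to $\Omega$, for which the RWA fails. Finally, the correlation formulas describe the stationary, energy-resolved emission, and so complement the numerical results of Ref.~\cite{WuZhai} for short and strong pulses.

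\appendix

\section{The disk without a wall}
\label{A}

For real $y$ write $H_l^{(1)}(y)=Me^{i\vartheta}$ and $D_l(y)=X+iY$, so that $J_l=M\cos\vartheta$ and $Y=y\vartheta'=2/\pi M^2$. We take $l\geq0$. For $l/y$ in a compact subset of $[0,1)$, the Debye expansions~\cite{Olver} give uniformly
\begin{align}
Y&=\sqrt{y^2-l^2}+O(y^{-1}),\nn\\
X&=-\frac{y^2}{2(y^2-l^2)}+O(y^{-1}),\label{debye}\\
\vartheta&=\sqrt{y^2-l^2}-l\arccos\frac ly-\frac\pi4+O(y^{-1}).\nn
\end{align}
Bessel's equation reads $yD_l'=l^2-y^2-D_l^2$. It follows that $X'=O(y^{-1})$ and $Y'=y/\sqrt{y^2-l^2}+O(y^{-1})$.

{\it Channels with $l\leq0.9x$.} Let $\lambda=0$ and $s=\gamma/x\leq4$. From $J_l=\Re H_l^{(1)}$ and $qJ_l'=\Re(D_lH_l^{(1)})$ we get
\begin{align}
F_l&=\tfrac12\left[D_l(q)^*-D_l(x)\right]Me^{-i\vartheta}\left(1+\varrho\,e^{2i\vartheta}\right),\label{fact}\\
\varrho&=\frac{D_l(q)-D_l(x)}{D_l(q)^*-D_l(x)},\nn
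\end{align}
with $M$ and $\vartheta$ evaluated at $q$.

At $q_\pm=x\pm s/2+O(x^{-1})$, the square bracket has real part $O(x^{-1})$ and imaginary part $-2xc_l+O(1)$. Its argument is therefore $-\pi/2+O(x^{-2})$. The estimates of $X'$ and $Y'$ give $\varrho_\pm=\mp s/(4xc_l^2)+O(x^{-2})$. By the midpoint rule,
\begin{equation}
\vartheta_+-\vartheta_-=\int_{-\gamma}^{\gamma}\frac{Y(q)}{2q^2}\,d\xi=sc_l+O(x^{-2}).
\end{equation}
Taking the argument of Eq.~(\ref{fact}), we find
\begin{align}
\Delta_l&=sc_l+\frac{s\,(\sin2\vartheta_++\sin2\vartheta_-)}{4xc_l^2}+O(x^{-2})\nn\\
&=sc_l+\frac{s\sin(\vartheta_++\vartheta_-)}{2xc_l^2}\cos(sc_l)+O(x^{-2}).
\end{align}
Since $|\cos(sc_l)|\leq|sc_l-\pi/2|$, Eq.~(\ref{Dl}) follows. The same factorisation gives
\begin{equation}
\delta_l^++\delta_l^-=\vartheta_++\vartheta_--2\vartheta(x)+O(x^{-1})=O(x^{-1}).
\label{sumd}
\end{equation}

For $\lambda,\gamma=O(x)$, one replaces $D_l(x)$ in Eq.~(\ref{fact}) by $D_l(\kappa)=ixc_l+O(1)$. This gives $\Delta_l(\sigma,\lambda)=\sigma c_l/x+O(x^{-1})$, and hence Eq.~(\ref{chord}).

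{\it Channels with $l>0.9x$.} The radial kernel of $G(E+i0)$ is $G_l=(i\pi/2)J_l(x\rho_<)H_l^{(1)}(x\rho_>)$. Its Hilbert-Schmidt norm bounds its operator norm, so
\begin{equation}
\|G_l\|^2\leq\frac{\pi^2}{2x^4}\int_0^xT(y)\,y\,dy,\qquad T=M^2I,
\label{HS}
\end{equation}
where
\begin{equation}
I(y)=\int_0^yJ_l(t)^2t\,dt=\tfrac12\left[(yJ_l')^2+(y^2-l^2)J_l^2\right].\nn
\end{equation}
We use the following facts~\cite{Watson}. The modulus $M$ decreases with $y$, so $X\leq0$. For $y>l\geq1$ one has $M^2\leq2/(\pi\sqrt{y^2-l^2})$. Both $J_l$ and $J_l'$ are positive on $(0,l]$.

For $y\leq l$ put $\Lambda=yJ_l'/J_l>0$ and $a=\sqrt{l^2-y^2}$. The Wronskian gives $J_l|\Lambda-D_l|=2/\pi M$, and so $J_lM\leq2/\pi\Lambda$. Also $2I/J_l^2=\Lambda^2-a^2$, which shows that $\Lambda\geq a$.

Applying $\Lambda\geq a$ at all $t\leq y$ gives $J_l(t)/J_l(y)\leq(t/y)^a$, and therefore $2I/J_l^2\leq y^2/(a+1)$. Together,
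\begin{equation}
T\leq\frac2{\pi^2}\,\frac{2I/J_l^2}{\Lambda^2}\leq\frac2{\pi^2}\min\left(1,\frac{y^2}{a^3}\right).
\end{equation}
For $y>l$ we use $J_l^2\leq M^2$ and find
\begin{equation}
T(y)\leq T(l)+M(y)^2\,\frac2\pi\sqrt{y^2-l^2}\leq\frac6{\pi^2}.
\end{equation}
We insert both bounds in Eq.~(\ref{HS}), using $y\,dy=-a\,da$ and $\int_0^\infty\min(1,x^2/a^3)\,a\,da=3x^{4/3}/2$. The result is
\begin{equation}
\|G_l\|^2\leq\frac3{2x^2}\left[\max\left(0,1-\frac{l^2}{x^2}\right)+x^{-2/3}\right].
\label{tail}
\end{equation}
For $l>0.9x$ and large $x$, this gives $\gamma_0\|G_l\|<0.85$. By Eq.~(\ref{sv}), $\gamma_l=1/\|G_l\|$, so these channels become critical only well above $\gamma_0$. Together with Eq.~(\ref{Dl}),
\begin{equation}
\|G(x^2+i0)\|=\frac1{\gamma_*}=\frac2{\pi x}\left[1+O(x^{-2})\right].
\label{realnorm}
\end{equation}

{\it Complex energies.} The operator $\mathcal G(\kappa)=\kappa G(\kappa^2)$ has the kernel $(i\kappa/4)H_0^{(1)}(\kappa|\br-\br'|)$ on the disk. It is analytic for $\Im\kappa>0$ and continuous up to the real axis. The bound $|H_0^{(1)}(z)|\leq\sqrt{2/\pi|z|}$ for $\Im z\geq0$ gives $\|\mathcal G\|=O(|\kappa|^{1/2})$.

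On the real axis $\|\mathcal G(-\kappa)\|=\|\mathcal G(\kappa)\|$. Equation (\ref{realnorm}) then gives $\|\mathcal G\|\leq(2/\pi)[1+C_0/(1+\kappa^2)]$ for all real $\kappa$ and some constant $C_0$.

By the Phragm\'en-Lindel\"of theorem, each matrix element of $\mathcal G$ is bounded in the upper half plane, and so equals the Poisson integral of its boundary values. The Poisson integral of $1/(1+\kappa^2)$ is $\Re(1-i\kappa)^{-1}$. Therefore
\begin{equation}
\|G(\kappa^2)\|\leq\frac2{\pi|\kappa|}\left[1+C_0\,\frac{1+\Im\kappa}{|\kappa|^2}\right].
\label{poisson}
\end{equation}

Suppose that a mode with $|\nu|\leq E/2$ grows at some $\gamma\leq2\gamma_0$. Then $\lambda\leq\gamma=O(x)$. The roots of $\kappa^2=x^2\pm\nu+i\lambda$ thus have $\Im\kappa=O(1)$ and $|\kappa|^2\geq x^2\pm\nu$. Equations (\ref{det}) and (\ref{poisson}) now give Eq.~(\ref{thrnu}). Its case $\nu=0$, together with $\gamma_c\leq\gamma_*$, proves Eq.~(\ref{thr}).

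\section{The disk with a step wall}
\label{B}

Fix an integer $p\geq3$ with $\sin^2(\pi/p)<V_h/E$. The angular momentum $l_*=x\cos(\pi/p)$ is that of a regular $p$-gon inscribed in the disk. It lies between $x_o$ and $x$, at distances proportional to $x$ from both.

Let $l=l_*+O(\sqrt x)$, and let $\lambda$ and $|\xi|$ be at most $2bx$. The Debye expansion in the evanescent region~\cite{Olver} gives $D_l(\kappa)=-\sqrt{l^2-x_o^2}+O(1)$. With Eq.~(\ref{debye}) for the interior,
\begin{equation}
\frac{F_l(\xi)}{M(q)\sqrt{x^2-x_o^2}}=\cos\left[\Phi(l)+\frac{\xi c_l}{2x}\right]+O(x^{-1}),
\label{Fwg}
\end{equation}
where the error is complex and
\begin{equation}
\Phi(l)=xc_l-l\arccos\frac lx-\frac\pi4+\arctan\sqrt{\frac{x^2-l^2}{l^2-x_o^2}}.\nn
\end{equation}

We need an integer $l$ for which $\cos\Phi(l)$ is small. The argument follows the one used by Bambah and Chowla for gaps between sums of two squares~\cite{Bambah}. Let $l_j=\lfloor l_*\rfloor+pj$ for $0\leq j\leq2\sqrt x$. Since $\Phi'(l)=-\arccos(l/x)+O(x^{-1})$,
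\begin{equation}
\Phi(l_{j+1})-\Phi(l_j)=-\pi+\frac{p^2j}{x\sin(\pi/p)}+O(x^{-1}).
\end{equation}
The sequence $\Phi(l_j)+\pi j$ thus moves in steps of size $O(x^{-1/2})$. Its total change is $2p^2/\sin(\pi/p)+o(1)$, which exceeds $\pi$. For some $l=l_j$, the phase $\Phi(l)$ is therefore within $C_1x^{-1/2}$ of an odd multiple of $\pi/2$, with $C_1$ independent of $x$.

Take this $l$ and $\sigma_1=2C\sqrt x$, with $C$ large compared with $C_1/\sin(\pi/p)$. The hypothesis on $\gamma$ reads $\sigma_1<\gamma\leq2bx$. At $\xi=\pm\sigma_1$ the cosine in Eq.~(\ref{Fwg}) takes opposite signs, and its magnitude is at least $C\sin(\pi/p)/2\sqrt x$. Hence $\Delta_l(\sigma_1,\lambda)$ is within $C_2/(C\sqrt x)$ of an odd multiple of $\pi$, with $C_2$ independent of $C$ and $x$. Since it is positive,
\begin{equation}
\Delta_l(\sigma_1,\lambda)\geq\pi-\frac{C_2}{C\sqrt x}.
\end{equation}

For $j=0$, the right side of Eq.~(\ref{quant}) equals $\pi-\arcsin(\sigma/\gamma)$. At $\sigma=\sigma_1$ this is at most $\pi-C/(b\sqrt x)$. If $C^2>bC_2$, the left side of Eq.~(\ref{quant}) is therefore the larger one at $\sigma=\sigma_1$. As $\sigma\to0$, the left side tends to $0$ and the right side to $\pi$. There is thus a root with $0<\sigma<\sigma_1$, which is Eq.~(\ref{wg}).

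Finally, let $\Lambda(\xi)=qJ_l'(q)/J_l(q)$, and tune the drive so that $\Lambda(0)=\Re D_l(x_o)$ for one of these $l$. The equation for $\gamma_l$ becomes
\begin{equation}
[\Lambda(\gamma)-\Lambda(0)][\Lambda(0)-\Lambda(-\gamma)]=[\Im D_l(x_o)]^2 .
\end{equation}
Bessel's equation gives $\Lambda'(0)=-[\Lambda(0)^2+x^2-l^2]/2x^2$, which tends to $-V_h/2E$. Hence $\gamma_l\simeq(2E/V_h)\,\Im D_l(x_o)$. This is exponentially small, because $\Im D_l(x_o)=2/\pi M(x_o)^2$ and $l/x_o$ stays above $1$. The underlying resonances of a penetrable disk are well known~\cite{Capdeboscq}.

\section{The critical line shape}
\label{Cc}

Put $s=(\pi/2)(1-\epsilon)$ and $l=\sqrt{2\epsilon}\,xy$. For $|l|\leq0.9x$, Eq.~(\ref{Dl}) and $\epsilon x^2\to\infty$ give, uniformly in $l$,
\begin{equation}
\frac\pi2-\Delta_l=\frac\pi2\left[\epsilon+(1-\epsilon)(1-c_l)\right][1+o(1)].
\end{equation}
The first bracket is at least $\epsilon[1+(1-\epsilon)y^2]$, and is asymptotic to $\epsilon(1+y^2)$ for bounded $y$. With Eq.~(\ref{sumd}), both $(\pi\epsilon/2)^2n_l$ and $-(-1)^l(\pi\epsilon/2)^2m_l$ converge locally uniformly to $(1+y^2)^{-2}$. They are also dominated by a constant multiple of this function.

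For $|l|>0.9x$, let $\|J_l\|^2=\int_0^1J_l(x\rho)^2\rho\,d\rho$. Inside the disk the stationary wave solves $f=AJ_l(x\rho)-\gamma G_lf^*$, so $\|f\|\leq|A|\,\|J_l\|/(1-\gamma\|G_l\|)$. Outside, the coefficient of $H_l^{(2)}$ is $A/2$. The coefficient of $H_l^{(1)}$ differs from $A/2$ by at most $(\pi\gamma/2)\|J_l\|\,\|f\|$. The antilinear term of Eq.~(\ref{io}) therefore obeys
\begin{equation}
|\tan\Delta_l|\leq\frac{\pi\gamma\|J_l\|^2}{1-\gamma\|G_l\|}.
\end{equation}
The denominator exceeds $0.15$ by Eq.~(\ref{tail}). The numerator is at most $2$, since $(\pi/2)\|J_l\|^2=\|\Im G_l\|\leq\|G_l\|$. Moreover $\sum_l\|J_l\|^2=1/2$. These channels thus contribute only $O(x)$ to each sum in Eq.~(\ref{C}), which is negligible compared with $x\epsilon^{-3/2}$.

The spacing in $y$ tends to zero, so the remaining sums become integrals. The formula
\begin{equation}
\int_{-\infty}^\infty\frac{e^{iuy}\,dy}{(1+y^2)^2}=\frac\pi2(1+|u|)e^{-|u|}
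\end{equation}
gives Eq.~(\ref{critflux}) at $u=0$. Near $\phi=0$, the sum over $n_l$ gives Eq.~(\ref{shape}), while the sum over $m_l$ alternates in sign and vanishes in the limit. Near $\phi=\pi$ the two sums exchange roles.

\end{document}
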